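\documentclass[11pt,oneside,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Circle}{\mathbb S^1}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Lyap}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\osc}{osc}

\title[A short proof of unmarked spectral rigidity]
{A short proof of prevalent unmarked spectral rigidity for expanding circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

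\begin{abstract}
The length spectrum of an expanding circle map is the set of logarithms of its
periodic multipliers. Drach and Kaloshin proved that, in high enough finite
regularity, a prevalent map is smoothly conjugate to every nearby map with the
same length spectrum. We give a short and elementary proof of this theorem and
of the two quantitative results behind it, with the same smoothness threshold
and a smaller sparsity exponent.

The KAM-type iteration of the original proof is replaced by one change of
coordinates, which makes one inverse branch linear. Prevalence is derived from
an observation on the gaps of finite invariant sets and an integration by parts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A closed negatively curved surface can be recovered from the lengths of its
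closed geodesics if each length comes labelled by its free homotopy class
(Croke \cite{Croke}, Otal \cite{Otal}). Without the labels this fails
(Vign\'eras \cite{Vigneras}, Sunada \cite{Sunada}), and one asks instead whether
the lengths distinguish a metric from its neighbours. For expanding circle maps,
where multipliers play the role of lengths, Drach and Kaloshin \cite{DK} showed
that the local question has a positive answer for almost every sufficiently
smooth map. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Setup and main results}

Fix integers $d\ge2$, $k\ge3$ and numbers $1<\Lambda<d<\Omega$. Let $\X$ be the
Banach space of real $C^k$ functions on $\Circle=\mathbb R/\mathbb Z$ that vanish
at $0$. We identify a $C^k$ circle map of degree $d$ fixing $0$ with its lift
$x\mapsto dx+v(x)$, $v\in\X$. These maps form an affine space $\X_d$, and
\[
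 \U:=\{g\in\X_d:\ \Lambda<g'<\Omega\}
\]
is an open convex subset of it. The \emph{(unmarked) length spectrum} of
$g\in\U$ is the set
\[
 \Lyap(g):=\{\log (g^n)'(p):\ n\ge1,\ p\in\Circle,\ g^n(p)=p\}.
\]
For any $f,g\in\U$ there is a unique orientation-preserving circle homeomorphism
$\phi$ with $\phi\circ g=f\circ\phi$ and $\phi(0)=0$ \cite{Shub}, called the
\emph{marking conjugacy}. The map $g$ is \emph{$C^k$-locally spectrally rigid} if
$\phi$ is a $C^k$ diffeomorphism for every $f$ that is sufficiently $C^k$-close
to $g$ and satisfies $\Lyap(f)=\Lyap(g)$.

Following \cite{HSY}, a set $\mathcal A\subset\U$ is \emph{prevalent in $\U$} if
there are a Borel set $\mathcal B\supset\U\setminus\mathcal A$ and a compactly
supported probability measure $\mu$ on $\X$ such that
\[
 \mu\{v:\ h+v\in\mathcal B\}=0\qquad\text{for every }h\in\X_d.
\]
Our $\mu$ will be the product measure on a Hilbert cube of Fourier coefficients.

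\begin{mainthm}[Prevalent local rigidity \cite{DK}]\label{Thm:Main}
There is $k_0=k_0(d,\Lambda,\Omega)$ such that, for all $k\ge k_0$, the set of
$C^k$-locally spectrally rigid maps is prevalent, and hence dense, in $\U$.
\end{mainthm}

As in \cite{DK}, this follows from two quantitative statements. For $\beta>0$,
the spectrum of $g$ is called \emph{$\beta$-sparse} if, for some $c_*>0$,
\begin{equation}\label{eq:sparse}
 |\ell-\ell'|\ge c_*e^{-\beta\max\{\ell,\ell'\}}
 \qquad\text{whenever }\ell,\ell'\in\Lyap(g),\ \ell\ne\ell'.
\end{equation}

\begin{mainthm}[Sparsity implies rigidity \cite{DK}]\label{Thm:Rig}
A map $g\in\U$ with $\beta$-sparse spectrum is $C^k$-locally spectrally rigid,
provided that $k\ge3$ and
\begin{equation}\label{eq:rig}
 k>1+2\beta\,\frac{\log\Omega}{\log\Lambda}.
\end{equation}
\end{mainthm}

\begin{mainthm}[Sparsity is prevalent]\label{Thm:Prev}
Let $k\ge3$ and $m\ge1$ be integers. The maps with $\beta$-sparse spectrum are
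prevalent in $\U$, provided that
\begin{equation}\label{eq:prev}
 \beta>\frac{\kappa\log\Omega+2\log d}{\log\Lambda},
 \qquad\text{where}\quad \kappa:=8(m-1)+\frac{4k+8}{m}.
\end{equation}
\end{mainthm}

\begin{remark}[On the statements]
Theorems~\ref{Thm:Main} and~\ref{Thm:Rig} have the same hypotheses and
conclusions as in \cite{DK}. Theorem~\ref{Thm:Prev} is proved there with the
larger number $8(m+1)+(8k+14)/m$ in place of $\kappa$. That paper also constructs
isospectral maps that are not smoothly conjugate. Those examples are independent
of the rigidity theorem, and we do not revisit them.
\end{remark}

\subsection{Some history and the sources of the argument}

The smooth classification of expanding circle maps by marked multipliers goes
back to Shub and Sullivan \cite{SS}. O'Hare \cite{OH} proved a version with finite
data: if the marked multipliers agree in a large period, then the two maps become
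exponentially close once each is normalized by its invariant density. This is the
closest predecessor of our Theorem~\ref{Thm:Finite}, in which the exponent grows
linearly with $k$. The idea that such growth lets smoothness overcome a poor
sparsity exponent appears in the work of DeWitt, Durham, Marshall Reber and O'Hare
\cite{DDRO} on negatively curved metrics, and in \cite{DK}. For metrics, see also
\cite{DK2} on prevalence of sparsity and \cite{Humbert} on hyperbolic surfaces.

No result of these papers is used below, but several ideas come from \cite{DK}:
the division into Theorems~\ref{Thm:Rig} and~\ref{Thm:Prev}; the recovery of
markings from sparsity; the comparison of orbits of periods $2n$ and $2n+1$ that
spend $n$ steps near the fixed point (their \emph{messengers}); the variation
bounds of Lemma~\ref{Lem:Var}; and the separation of two orbits by a perturbation
with double zeros on a cluster of at most $m$ points. Random perturbations from a
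Hilbert cube are used in \cite{KH,DK}.

The other tools are classical. The coordinate of Lemma~\ref{Lem:Lin} is the
Koenigs--Sternberg linearization \cite{Sternberg}. Fixing a gauge and closing the
estimates by interpolation is the pattern of Guillarmou and Lefeuvre \cite{GL}.
Lemma~\ref{Lem:Doeblin} adapts Doeblin's minorization argument for Markov chains.
Lemma~\ref{Lem:Gaps} is a metric analogue of the Morse--Hedlund complexity bound
\cite{MH}, whose symbolic form underlies \cite[Lemma~A.1]{DK}. The integration by
parts in Proposition~\ref{Prop:Small} is a standard device of Malliavin calculus;
compare \cite{NP}.

\subsection{Strategy of the proof}

Theorem~\ref{Thm:Rig} is proved in four steps.

\begin{enumerate}
\item \emph{Normalize once.} Cut the circle at $0$ and conjugate each of $f,g$ so
that its first inverse branch is linear. Let $\eps_j$ be the $C^j$ distance
between the normalized systems of branches. Let $\delta$ be the uniform distance
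between their log-derivatives at corresponding points.

\item \emph{Subtract two periodic orbits.} Suppose the marked lengths agree up to
period $2n+1$. Passages through the linear branch then contribute equally to the
lengths of $f$ and $g$, so there is no cohomological equation to solve. Comparing
two orbits gives $\delta\le Cn^2\Lambda^{-n}\eps_2$.

\item \emph{Interpolate.} A minimum principle for the lengths of cylinders bounds
$\eps_1$ by $\delta$, up to a logarithmic loss. Since
$\eps_2\le C\eps_1^{1-1/(k-1)}$, we get $\eps_1\le C(n^3\Lambda^{-n})^{k-1}$.

\item \emph{Look at the first mismatch.} If the marked lengths first differ in
period $N$, then they differ there by at most about $\Lambda^{-(k-1)N/2}$.
Sparsity forbids this for large $N$, and closeness of $f$ to $g$ excludes the
remaining $N$.
\end{enumerate}

In particular, we need no iteration of coordinate changes, no Whitney extension,
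no higher-order Liv\v sic theorem and no spectral theory of transfer operators.

For Theorem~\ref{Thm:Prev}, we observe that the gaps of a finite invariant set,
listed by decreasing length, shrink by a factor of at most $\Omega$ at each step.
This yields a lower bound on the gradient of a difference of two lengths with
respect to the Fourier coefficients. Integration by parts turns it into a
probability estimate, for one measure that serves all of $\U$.

\subsection{The structure of the paper}

Section~\ref{Sec:Prelim} sets up the coding and the linearizing coordinate.
Section~\ref{Sec:Finite} contains Steps (2) and (3). In Section~\ref{Sec:Proofs}
we prove Theorem~\ref{Thm:Rig} and deduce Theorem~\ref{Thm:Main}.
Appendix~\ref{App} proves Theorem~\ref{Thm:Prev} and can be read directly after
Subsection~\ref{SSec:Var}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on expanding circle maps}\label{Sec:Prelim}
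%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All norms are taken on $[0,1]$, and $\|\cdot\|$ is the uniform norm. For $B>0$,
consider the convex set $\U_B:=\{g\in\U:\|g\|_{C^k}\le B\}$. The letters $C,c$
denote positive constants that depend only on $d,k,\Lambda,\Omega,B$ and, in the
appendix, on $m$. We use the classical interpolation inequality
\cite[Theorem~A.5]{Hormander}
\begin{equation}\label{eq:interp}
 \|\psi\|_{C^2}\le C\,\|\psi\|_{C^1}^{1-\frac1{k-1}}\,\|\psi\|_{C^k}^{\frac1{k-1}},
 \qquad \psi\in C^k[0,1].
\end{equation}

\subsection{Words and lengths}

The inverse branches of $g\in\U$ are the maps $g_a(x):=g^{-1}(x+a)$ of $[0,1]$
into itself, where $a\in\{0,\dots,d-1\}$ and $g^{-1}$ is the inverse of the lift.
For a word $w=w_1\dots w_n$ with $|w|=n$ letters, put
$g_w:=g_{w_1}\circ\dots\circ g_{w_n}$; the empty word gives the identity. The
intervals $g_w[0,1]$, $|w|=n$, tile $[0,1]$. For $n\ge1$, the contraction $g_w$
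has a fixed point $p^g_w$, which is the only real solution of
\begin{equation}\label{eq:periodic}
 g^n(x)-x=\sum_{i=1}^n w_id^{\,n-i}.
\end{equation}
Modulo $1$, the points $p_w^g$ with $|w|=n$ are all the fixed points of $g^n$ on
the circle. Hence $\Lyap(g)$ is the set of the \emph{marked lengths}
\[
 \lambda^g(w):=-\log g_w'(p_w^g)\in\bigl[\,|w|\log\Lambda,\ |w|\log\Omega\,\bigr].
\]
The marking conjugacy satisfies $\phi\circ g_w=f_w\circ\phi$, so
$\phi(p^g_w)=p^f_w$.

\subsection{Variation of lengths}\label{SSec:Var}

For $v\in\X$, we write $\partial_v$ and $\partial_v^2$ for the first two
derivatives along the line $s\mapsto g+sv$ at $s=0$.

\begin{lemma}[First and second variations]\label{Lem:Var}
For $g\in\U_B$ and $v\in\X$, the function $s\mapsto\lambda^{g+sv}(w)$ is $C^2$
near $0$. The derivative $\partial_v\lambda^g(w)$ is linear in $v$, and
\[
 |\partial_v\lambda^g(w)|\le C|w|\,\|v\|_{C^1},\qquad
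 |\partial_v^2\lambda^g(w)|\le C|w|\,\|v\|_{C^2}^2 .
\]
\end{lemma}

\begin{proof}
Let $n=|w|$, and let $x_i(s)$, $i\in\mathbb Z/n\mathbb Z$, be the orbit of
$p_w^{g+sv}$. It is $C^2$ in $s$, by \eqref{eq:periodic} and the implicit function
theorem. At $s=0$, with all functions evaluated at $x_i$,
\[
 \dot x_{i+1}=g'\dot x_i+v,\qquad
 \ddot x_{i+1}=g'\ddot x_i+g''\dot x_i^2+2v'\dot x_i .
\]
Any cyclic sequence with $y_{i+1}=g'(x_i)y_i+b_i$ satisfies
$(\Lambda-1)\max|y_i|\le\max|b_i|$. Thus $\dot x_i$ is linear in $v$, and
$|\dot x_i|\le C\|v\|$, $|\ddot x_i|\le C\|v\|_{C^1}^2$. The length equals
$\sum_i\log A_i(s)$, where $A_i(s):=(g'+sv')(x_i(s))>1$. The claims follow because
$\dot A_i=v'+g''\dot x_i$ and
$\ddot A_i=2v''\dot x_i+g'''\dot x_i^2+g''\ddot x_i$.
\end{proof}

Integrating the first bound along a segment, we get
\begin{equation}\label{eq:lip}
 |\lambda^f(w)-\lambda^g(w)|\le C|w|\,\|f-g\|_{C^1},\qquad f,g\in\U_B .
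\end{equation}

\subsection{The linearizing coordinate}

\begin{lemma}[Linearization of the first branch]\label{Lem:Lin}
For $g\in\U_B$ there is an increasing $C^k$ diffeomorphism $H_g$ of $[0,1]$ such
that $H_g\circ g_0=g_0'(0)\cdot H_g$ and $\|H_g\|_{C^k}+\|H_g^{-1}\|_{C^k}\le C$.
\end{lemma}

\begin{proof}
Consider the operator $T\psi:=\psi\circ g_0$ on the space of
$\psi\in C^{k-1}[0,1]$ with $\psi(0)=0$. By the chain rule,
\[
 \|(T\psi)^{(j)}\|\le\Lambda^{-1}\|\psi^{(j)}\|+C\sum_{1\le i<j}\|\psi^{(i)}\|,
 \qquad 1\le j\le k-1 .
\]
For $0<\tau\le1$, give this space the equivalent norm
$\sum_{j=1}^{k-1}\tau^j\|\psi^{(j)}\|$. Then $T$ has norm at most
$\Lambda^{-1}+C\tau$, which is less than $1$ for a small $\tau$ independent of $g$.
Hence the equation $\psi-T\psi=\log\bigl(g_0'/g_0'(0)\bigr)$ has a solution with
$\|\psi\|_{C^{k-1}}\le C$. The map $H_g(x):=\int_0^xe^\psi\big/\int_0^1e^\psi$ obeys
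the stated bounds and satisfies $(H_g\circ g_0)'=g_0'(0)H_g'$. Integrating from
$0$ finishes the proof.
\end{proof}

The map $H_g$ need not be smooth on the circle, and we use it only on the
interval. Define the \emph{normalized branches} $G_w:=H_g\circ g_w\circ H_g^{-1}$.
The derivative of $G_w$ at its fixed point is $e^{-\lambda^g(w)}$, and
$G_0(x)=e^{-\lambda^g(0)}x$. For all letters $a$ and words $w$,
\begin{equation}\label{eq:bounds}
 \|G_a\|_{C^k}+\|\log G_a'\|_{C^2}\le C,\qquad
 0<G_w'\le C\Lambda^{-|w|},\qquad
 |(\log G_w')'|\le C .
\end{equation}
The first two bounds are immediate from Lemma~\ref{Lem:Lin}. The third (bounded
distortion) follows from them by differentiating
$\log G_w'=\sum_j(\log G_{w_j}')\circ G_{w_{j+1}\dots w_n}$ and summing a
geometric series. The intervals $I_w:=G_w[0,1]$ with $|w|=n$ are the
\emph{cylinders of order $n$}. They tile $[0,1]$ and have length at most
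$C\Lambda^{-n}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite periodic data in the linearizing coordinate}\label{Sec:Finite}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $f,g\in\U_B$ have normalized branches $F_w,G_w$; cylinders always refer to $g$.
The increasing homeomorphism $\Phi:=H_f\circ\phi\circ H_g^{-1}$ of $[0,1]$
satisfies $\Phi\circ G_w=F_w\circ\Phi$.

\begin{theorem}[Rigidity from finite data]\label{Thm:Finite}
Let $n\ge1$, and suppose that $\lambda^f(w)=\lambda^g(w)$ whenever $|w|\le2n+1$.
Then
\[
 \|\Phi-\id\|+\sup_{|w|\ge1}\frac{|\lambda^f(w)-\lambda^g(w)|}{|w|}
 \le C\bigl(n^3\Lambda^{-n}\bigr)^{k-1}.
\]
\end{theorem}

\subsection{The discrepancy}

Put $V:=\Phi-\id$ and
\[
 D_w:=(\log F_w')\circ\Phi-\log G_w',\qquad
 \delta:=\max_a\|D_a\|,\qquad
 \eps_j:=\max_a\|F_a-G_a\|_{C^j},
\]
where the maxima are over single letters. By the chain rule,
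\begin{equation}\label{eq:cocycle}
 D_{wu}=D_w\circ G_u+D_u,\qquad\text{and hence}\qquad\|D_w\|\le|w|\,\delta .
\end{equation}
Since $\Phi$ sends the fixed point of $G_w$ to that of $F_w$,
\begin{equation}\label{eq:fixed}
 D_w(p)=\lambda^g(w)-\lambda^f(w)\qquad\text{if }G_w(p)=p .
\end{equation}
By bounded distortion, $D_w$ differs from $\log F_w'-\log G_w'$ by at most
$C\|V\|$. Together with \eqref{eq:bounds}, this gives
$\delta\le C(\eps_1+\|V\|)$ and
\begin{equation}\label{eq:derivs}
 \|F_w'-G_w'\|\le C\Lambda^{-|w|}\bigl(|w|\,\delta+\|V\|\bigr).
\end{equation}
Next, pass from $G_w$ to $F_w$ by replacing one factor at a time, from left to
right. The $j$th replacement changes the composition by at most
$\|F'_{w_1\dots w_{j-1}}\|\,\eps_0$, so $\|F_w-G_w\|\le C\eps_0$. As
$V(G_w(0))=F_w(0)-G_w(0)$ and the points $G_w(0)$ are dense, we conclude that
\begin{equation}\label{eq:apriori}
 \|V\|+\delta\le C\eps_1 .
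\end{equation}

The functions $D_a$ need not be smooth. All we need is a bound on their
oscillation that is proportional to $\eps_2$.

\begin{lemma}[Oscillation on cylinders]\label{Lem:Osc}
For $n\ge1$, let $\omega_n$ be the largest oscillation of a function $D_a$ on a
cylinder of order $n$. Then $\omega_n\le Cn\Lambda^{-n}\eps_2$.
\end{lemma}

\begin{proof}
Let $|w|=n$. We have $V\circ G_w=(F_w\circ\Phi-F_w)+(F_w-G_w)$. Therefore, by
\eqref{eq:derivs} and \eqref{eq:apriori},
\[
 \osc_{I_w}V\le2\|F_w'\|\,\|V\|+\|F_w'-G_w'\|\le Cn\Lambda^{-n}\eps_1 .
\]
Write $D_a(x)=R(x,V(x))$, where $R(x,y):=\log F_a'(x+y)-\log G_a'(x)$. On the
convex set $\{(x,y):x,\,x+y\in[0,1],\ |y|\le\|V\|\}$, the bounds \eqref{eq:bounds}
give $|\partial_yR|\le C$ and $|\partial_xR|\le C(\|V\|+\eps_2)\le C\eps_2$. Hence
\[
 \osc_{I_w}D_a\le C\eps_2|I_w|+C\osc_{I_w}V\le Cn\Lambda^{-n}\eps_2 .\qedhere
\]
\end{proof}

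\subsection{Comparing two periodic orbits}

The next lemma is the reason for the normalization.

\begin{lemma}[Finite Liv\v sic estimate without a coboundary]\label{Lem:Two}
Under the hypothesis of Theorem~\ref{Thm:Finite}, we have
$\delta\le(n+1)\,\omega_n$.
\end{lemma}

\begin{proof}
The maps $F_0$ and $G_0$ are linear, and they have the same slope because
$\lambda^f(0)=\lambda^g(0)$. So $D_0\equiv0$, and \eqref{eq:cocycle} gives
$D_{0^nu}=D_u$ for every word $u$. Here $0^n$ is the word of $n$ zeros.

Fix a letter $a$ and a word $w$ with $|w|=n$. Let $p$ and $q$ be the fixed points
of $G_{0^naw}$ and $G_{0^nw}$. These words have $2n+1$ and $2n$ letters, so
\eqref{eq:fixed} and \eqref{eq:cocycle} give
\[
 D_a(G_w(p))+D_w(p)=0,\qquad D_w(q)=0 .
\]
Subtracting, we find
\[
 D_a(G_w(p))=\sum_{j=1}^n\Bigl[D_{w_j}\bigl(G_{w_{j+1}\dots w_n}(q)\bigr)
                              -D_{w_j}\bigl(G_{w_{j+1}\dots w_n}(p)\bigr)\Bigr].
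\]
Both $p$ and $q$ lie in $I_{0^n}$, so the two points in each bracket lie in a
common cylinder of order $n$. Thus $|D_a|\le n\omega_n$ at the point
$G_w(p)\in I_w$, and $|D_a|\le(n+1)\omega_n$ on all of $I_w$. These cylinders
cover $[0,1]$.
\end{proof}

\subsection{From the discrepancy back to the maps}

\begin{lemma}[Minimum principle]\label{Lem:Doeblin}
For every integer $r\ge1$, we have $\eps_1\le C(r\delta+\Lambda^{-r})$.
\end{lemma}

\begin{proof}
For any word $w$, let $\sigma_w:=|\Phi(I_w)|/|I_w|$. From now on $w$ and $u$ have
$r$ letters. We have $I_{wu}=G_w(I_u)$ and $\Phi(I_{wu})=F_w(\Phi(I_u))$. By the
mean value theorem, $\sigma_{wu}/\sigma_u=F_w'(\Phi(x))/G_w'(y)$ for some
$x,y\in I_u$. Hence \eqref{eq:cocycle} and bounded distortion give
\[
 \sigma_{wu}\ge e^{-\eta}\sigma_u,\qquad \eta:=r\delta+C\Lambda^{-r}.
\]
Bounded distortion also gives $|I_{wu}|\ge c\,|I_w|\,|I_u|$, with $0<c\le1$.

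Choose $w$ for which $\sigma:=\sigma_w$ is smallest. Since
$\sum_u|I_u|=\sum_u|I_u|\sigma_u=1$, we have $\sigma\le1$ and
$\sum_u|I_u|(\sigma_u-\sigma)=1-\sigma$. The intervals $I_{wu}$ tile $I_w$, so
\[
 \sigma=\sum_u\frac{|I_{wu}|}{|I_w|}\,\sigma_{wu}
 \ge e^{-\eta}\Bigl(\sigma+\sum_u\frac{|I_{wu}|}{|I_w|}(\sigma_u-\sigma)\Bigr)
 \ge e^{-\eta}\bigl(\sigma+c(1-\sigma)\bigr).
\]
As $\sigma+c(1-\sigma)\le1$ and $e^{-\eta}\ge1-\eta$, the right-hand side is at
least $\sigma+c(1-\sigma)-\eta$. Thus $1-\sigma\le\eta/c$.

Let $x$ be an endpoint of a cylinder of order $r$. Summing over the cylinders on
either side of $x$, we get $\Phi(x)\ge\sigma x$ and $1-\Phi(x)\ge\sigma(1-x)$, so
$|V(x)|\le1-\sigma$. Since $\Phi$ is monotone,
$\|V\|\le1-\sigma+C\Lambda^{-r}\le C\eta$. Finally, \eqref{eq:derivs} and the
identity $F_a(0)-G_a(0)=V(G_a(0))$ give $\eps_1\le C(\delta+\|V\|)\le C\eta$.
\end{proof}

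\begin{proof}[Proof of Theorem~\ref{Thm:Finite}]
By \eqref{eq:bounds}, $\eps_k\le C$. Lemmas~\ref{Lem:Osc} and~\ref{Lem:Two} and
the inequality \eqref{eq:interp} therefore give
\[
 \delta\le Cn^2\Lambda^{-n}\eps_2\le Cn^2\Lambda^{-n}\eps_1^{1-\frac1{k-1}} .
\]
Lemma~\ref{Lem:Doeblin} with $r=kn$ now yields
\[
 \eps_1\le Cn^3\Lambda^{-n}\eps_1^{1-\frac1{k-1}}+C\Lambda^{-kn}.
\]
One of the two terms on the right is at least $\eps_1/2$. In either case
$\eps_1\le C(n^3\Lambda^{-n})^{k-1}$. By \eqref{eq:cocycle} and \eqref{eq:fixed},
the quantity to be estimated is at most $\|V\|+\delta$, so \eqref{eq:apriori}
completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{Thm:Main} and \ref{Thm:Rig}}\label{Sec:Proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{Thm:Rig}]
Take $B>\|g\|_{C^k}$, so that $\U_B$ is a neighbourhood of $g$. Let $f\in\U_B$
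satisfy $\Lyap(f)=\Lyap(g)$. Suppose that $\lambda^f(w)\ne\lambda^g(w)$ for some
word $w$, and choose one with $N:=|w|$ minimal. Both numbers belong to $\Lyap(g)$
and are at most $N\log\Omega$. By \eqref{eq:sparse},
\begin{equation}\label{eq:mismatch}
 |\lambda^f(w)-\lambda^g(w)|\ge c_*\Omega^{-\beta N}.
\end{equation}
If $N\ge4$, Theorem~\ref{Thm:Finite} applies with $n=\lfloor N/2\rfloor-1$ and
shows that
\[
 c_*\Omega^{-\beta N}\le CN^{3k}\Lambda^{-(k-1)N/2}.
\]
Condition \eqref{eq:rig} says that $\Lambda^{(k-1)/2}>\Omega^\beta$. Hence
$N\le N_0$ for some $N_0$ independent of $f$. Then \eqref{eq:lip} and
\eqref{eq:mismatch} force $\|f-g\|_{C^1}\ge c_*\Omega^{-\beta N_0}/(CN_0)$.

So if $f$ is close enough to $g$, all marked lengths agree. Letting $n\to\infty$
in Theorem~\ref{Thm:Finite}, we get $\Phi=\id$, that is, $\phi=H_f^{-1}\circ H_g$
on $[0,1]$. It remains to check smoothness across the cut. The lifts satisfy
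$\phi=f\circ\phi\circ g^{-1}$, so $\phi$ is $C^k$ with positive derivative on
$g((0,1))=(0,d)$. This interval projects onto the whole circle.
\end{proof}

\begin{remark}[On the hypotheses]
The proof uses only that $\Lyap(f)\subset\Lyap(g)$ and that $f$ is $C^1$-close to
$g$ within a given $C^k$-bounded set.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
For $m=\lceil\sqrt k\,\rceil$ we have $\kappa<12\sqrt k+8$. By
Theorem~\ref{Thm:Prev}, a prevalent set of maps has $\beta$-sparse spectrum with
\[
 \beta:=\frac{(12\sqrt k+8)\log\Omega+2\log d}{\log\Lambda}.
\]
This $\beta$ satisfies \eqref{eq:rig} for all $k$ beyond some
$k_0(d,\Lambda,\Omega)$, and then Theorem~\ref{Thm:Rig} applies to each of these
maps. Finally, a prevalent set is dense. Indeed, finitely many translates of any
given ball cover the compact support of $\mu$, so they cannot all be $\mu$-null.
\end{proof}

\begin{remark}[A numerical example]
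For $d=2$, $\Lambda=1.9$ and $\Omega=2.1$, one may take $k_0=900$. With $m=21$,
the conditions \eqref{eq:rig} and \eqref{eq:prev} hold for $k=900$, $\beta=386$,
and they remain compatible as $k$ increases.
\end{remark}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sparse spectra are prevalent (Proof of Theorem~\ref{Thm:Prev})}\label{App}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Call two nonempty words $w,w'$ \emph{unrelated} if $p^g_w$ and $p^g_{w'}$ lie on
different orbits in $\Circle$. Because of the marking conjugacy, this does not
depend on $g\in\U$. For such a pair, write
$\Delta(g):=\lambda^g(w)-\lambda^g(w')$.

\subsection{Gaps of a finite invariant set}

\begin{lemma}[Gaps shrink at most geometrically]\label{Lem:Gaps}
Let $g\in\U$, and let $S\subset\Circle$ be a set of $M\ge2$ points with
$g(S)\subset S$. Let $\rho_0\ge\rho_1\ge\dots\ge\rho_{M-1}$ be the lengths of the
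\emph{gaps}, that is, of the closed arcs between consecutive points of $S$. Then
$\rho_j\ge\Omega^{-j}/M$ for every $j$.
\end{lemma}

\begin{proof}
Since $\rho_0\ge1/M$, it suffices to show that $\Omega\rho_{j+1}\ge\rho_j$.
Suppose not, and let $K$ be the union of the gaps shorter than $\rho_j$. The image
of such a gap is an arc with endpoints in $S$ and of length at most
$\Omega\rho_{j+1}<\rho_j$. It is therefore a union of gaps shorter than $\rho_j$.
Thus $g(K)\subset K\ne\Circle$. But $K$ contains a nondegenerate arc, and a high
iterate of $g$ maps that arc onto $\Circle$, a contradiction.
\end{proof}

\begin{lemma}[A separating perturbation]\label{Lem:Bump}
Let $g\in\U$, and let $w,w'$ be unrelated words with at most $N$ letters each.
There is a $C^\infty$ function $v\in\X$ such that
\[
 |\partial_v\Delta(g)|\ge\Omega^{-1},\qquad
 \|v\|_{C^{k+2}}\le CN^{k+2m}\,\Omega^{\kappa N/2}.
\]
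\end{lemma}

\begin{proof}
Let $S$ consist of the two orbits and the point $0$, so that
$2\le M:=|S|\le2N+1$. Put $L:=\lceil(M-1)/m\rceil\le M-1$. Deleting the interiors
of the $L+1$ longest gaps splits $S$ into $L+1$ clusters at mutual distance at
least $\rho_L$. The $L$ clusters that do not contain $0$ have at most $M-1\le Lm$
points in total, so one of them, $Z\subset(0,1)$, has at most $m$ points.

Fix a smooth function $\chi$ supported in $[-\frac12,\frac12]$ with $\chi(0)=1$.
Choose $z\in Z$ and set
\[
 v(x):=\chi\Bigl(\frac{x-z}{\rho_L}\Bigr)\,(x-z)
       \prod_{y\in Z\setminus\{z\}}\Bigl(\frac{x-y}{z-y}\Bigr)^2,\qquad x\in[0,1].
\]
The support of $v$ lies in $(0,1)$ and misses $S\setminus Z$, so $v$ is a smooth
element of $\X$. Moreover, $v=0$ on $S$, $v'=0$ on $S\setminus\{z\}$, and
$v'(z)=1$. Passing from $g$ to $g+sv$ therefore moves neither orbit and changes
the derivative on $S$ only at $z$. This point lies on exactly one of the two
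orbits, so $|\partial_v\Delta(g)|$ is a positive integer multiple of $1/g'(z)$.
This proves the first bound.

For the second, note that $|z-y|\ge\rho_{M-1}$ and $L<2N/m+1$. By
Lemma~\ref{Lem:Gaps},
\[
 \|v\|_{C^{k+2}}\le C\rho_L^{-(k+2)}\rho_{M-1}^{-2(m-1)}
 \le CM^{k+2m}\,\Omega^{(k+2)(2N/m+1)+4(m-1)N}.
\]
The exponent of $\Omega$ equals $\kappa N/2+k+2$.
\end{proof}

\subsection{Random perturbations and integration by parts}

For $j\ge1$, put
\[
 e_{2j-1}(x):=j^{-k-2}\sin(2\pi jx),\qquad
 e_{2j}(x):=j^{-k-2}\bigl(\cos(2\pi jx)-1\bigr).
\]
Let $\mathbb P$ be the product of the uniform probability measures on
$Q:=[-1,1]^{\mathbb N}$. Since $\sum_i\|e_i\|_{C^k}<\infty$, the map
$t\mapsto\sum_it_ie_i$ is continuous from the compact space $Q$ to $\X$. The image
$\mu$ of $\mathbb P$ under this map is a compactly supported probability measure.

Fix any $h\in\X_d$, and put
\[
 h_t:=h+\sum_it_ie_i,\qquad U:=\{t\in Q:h_t\in\U\},\qquad
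 B:=\sup_{t\in Q}\|h_t\|_{C^k}.
\]
The set $U$ is convex and open in $Q$, and $h_t\in\U_B$ for $t\in U$.

\begin{prop}[Probability of a near coincidence]\label{Prop:Small}
For unrelated words $w,w'$ with at most $N$ letters each, and for every $\alpha>0$,
\[
 \mathbb P\{t\in U:|\Delta(h_t)|<\alpha\}\le CN^{2k+4m+1}\,\Omega^{\kappa N}\alpha .
\]
\end{prop}

\begin{proof}
Let $E$ be the event in question. We estimate the squared gradient
$\Gamma(t):=\sum_i\bigl(\partial_{e_i}\Delta(h_t)\bigr)^2$ from below pointwise,
and from above in the mean over $E$.

Given $t\in U$, take $v$ from Lemma~\ref{Lem:Bump} for the map $h_t$. Since
$v(0)=0$, its Fourier series can be written as $v=\sum_ib_ie_i$. The series
converges in $C^k$, and $\sum_ib_i^2\le\|v\|_{C^{k+2}}^2$ by Parseval's identity.
By Lemma~\ref{Lem:Var}, $\partial_v\Delta=\sum_ib_i\,\partial_{e_i}\Delta$. The
Cauchy--Schwarz inequality now gives
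\begin{equation}\label{eq:lower}
 \Gamma(t)\ge\Omega^{-2}\|v\|_{C^{k+2}}^{-2}\ge cN^{-2k-4m}\,\Omega^{-\kappa N},
 \qquad t\in U .
\end{equation}

Next, freeze all coordinates except $t_i$. The values of $t_i$ with $t\in U$ form
an interval $J\subset[-1,1]$, on which $\theta(t_i):=\Delta(h_t)$ is $C^2$. The
truncation $\bar\theta:=\max\{-\alpha,\min\{\theta,\alpha\}\}$ is Lipschitz, with
$\bar\theta'=\theta'\,\mathbf 1_{\{|\theta|<\alpha\}}$ almost everywhere. For
$[x,y]\subset J$, integration by parts and Lemma~\ref{Lem:Var} give
\[
 \int_x^y\mathbf 1_{\{|\theta|<\alpha\}}(\theta')^2
 =\bigl[\bar\theta\,\theta'\bigr]_x^y-\int_x^y\bar\theta\,\theta''
 \le CN\alpha\bigl(\|e_i\|_{C^1}+\|e_i\|_{C^2}^2\bigr).
\]
The same bound then holds for the integral over $J$. Integrating over the frozen
coordinates and summing over $i$, we obtain
$\int_E\Gamma\,d\mathbb P\le CN\alpha$. Comparison with \eqref{eq:lower} proves
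the proposition.
\end{proof}

\subsection{Summing over pairs of orbits}

\begin{proof}[Proof of Theorem~\ref{Thm:Prev}]
For $\gamma>0$, let $\mathcal B_\gamma$ be the set of $g\in\U$ for which some
unrelated words $w,w'$ satisfy
\[
 |\lambda^g(w)-\lambda^g(w')|<\gamma\,\Lambda^{-\beta\max\{|w|,|w'|\}} .
\]
It is open by \eqref{eq:lip}, so $\mathcal B:=\bigcap_{j\ge1}\mathcal B_{1/j}$ is
Borel. There are at most $4d^{2N}$ pairs with $\max\{|w|,|w'|\}=N$. For every
$h\in\X_d$, Proposition~\ref{Prop:Small} gives
\[
 \mu\{v:h+v\in\mathcal B_\gamma\}
 \le C\gamma\sum_{N\ge1}N^{2k+4m+1}\bigl(d^2\,\Omega^{\kappa}\Lambda^{-\beta}\bigr)^N,
\]
where $C$ may depend on $h$ but not on $\gamma$. The series converges by
\eqref{eq:prev}. Letting $\gamma\to0$, we get $\mu\{v:h+v\in\mathcal B\}=0$.

It remains to show that each $g\in\U\setminus\mathcal B$ has $\beta$-sparse
spectrum. Choose $\gamma$ with $g\notin\mathcal B_\gamma$, and let
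$\ell=\lambda^g(w)$ and $\ell'=\lambda^g(w')$ be distinct. If $w,w'$ are unrelated,
then $|\ell-\ell'|\ge\gamma e^{-\beta\max\{\ell,\ell'\}}$, because
$\max\{\ell,\ell'\}\ge\max\{|w|,|w'|\}\log\Lambda$. Otherwise $\ell/|w|$ and
$\ell'/|w'|$ both equal the average of $\log g'$ over the same orbit. Then
$|w|\ne|w'|$, and $|\ell-\ell'|\ge\log\Lambda$. Hence \eqref{eq:sparse} holds with
$c_*=\min\{\gamma,\log\Lambda\}$.
\end{proof}

\begin{thebibliography}{DDRO}

\bibitem[Cr]{Croke} C.~Croke, \emph{Rigidity for surfaces of non-positive
curvature}, Comment. Math. Helv. \textbf{65} (1990), 150--169.

\bibitem[DDRO]{DDRO} J.~DeWitt, S.~Durham, J.~Marshall Reber, T.~A.~O'Hare,
\emph{A finite Livshits theorem and local length spectrum rigidity},
arXiv:2609.23762.

\bibitem[DK1]{DK} K.~Drach, V.~Kaloshin, \emph{Unmarked spectral rigidity of
expanding circle maps}, arXiv:2511.17452, version dated 2 October 2026.

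\bibitem[DK2]{DK2} K.~Drach, V.~Kaloshin, \emph{Prevalence of sparsity for
negatively curved metrics}, arXiv:2610.12351.

\bibitem[GL]{GL} C.~Guillarmou, T.~Lefeuvre, \emph{The marked length spectrum of
Anosov manifolds}, Ann. of Math. \textbf{190} (2019), 321--344.

\bibitem[H\"o]{Hormander} L.~H\"ormander, \emph{The boundary problems of physical
geodesy}, Arch. Rational Mech. Anal. \textbf{62} (1976), 1--52.

\bibitem[Hu]{Humbert} T.~Humbert, \emph{Local unmarked length spectrum rigidity
for hyperbolic surfaces}, arXiv:2609.29188.

\bibitem[HSY]{HSY} B.~Hunt, T.~Sauer, J.~Yorke, \emph{Prevalence: a
translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull.
Amer. Math. Soc. \textbf{27} (1992), 217--238.

\bibitem[KH]{KH} V.~Kaloshin, B.~Hunt, \emph{Stretched exponential estimates on
growth of the number of periodic points for prevalent diffeomorphisms I}, Ann. of
Math. \textbf{165} (2007), 89--170.

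\bibitem[MH]{MH} M.~Morse, G.~Hedlund, \emph{Symbolic dynamics}, Amer. J. Math.
\textbf{60} (1938), 815--866.

\bibitem[NP]{NP} I.~Nourdin, G.~Poly, \emph{Convergence in total variation on
Wiener chaos}, Stochastic Process. Appl. \textbf{123} (2013), 651--674.

\bibitem[OH]{OH} T.~A.~O'Hare, \emph{Finite data rigidity for one-dimensional
expanding maps}, arXiv:2310.20027.

\bibitem[Sh]{Shub} M.~Shub, \emph{Endomorphisms of compact differentiable
manifolds}, Amer. J. Math. \textbf{91} (1969), 175--199.

\bibitem[SS]{SS} M.~Shub, D.~Sullivan, \emph{Expanding endomorphisms of the circle
revisited}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 285--289.

\bibitem[St]{Sternberg} S.~Sternberg, \emph{Local $C^n$ transformations of the
real line}, Duke Math. J. \textbf{24} (1957), 97--102.

\bibitem[Su]{Sunada} T.~Sunada, \emph{Riemannian coverings and isospectral
manifolds}, Ann. of Math. \textbf{121} (1985), 169--186.

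\bibitem[Vi]{Vigneras} M.-F.~Vign\'eras, \emph{Vari\'et\'es riemanniennes
isospectrales et non isom\'etriques}, Ann. of Math. \textbf{112} (1980), 21--32.

\end{thebibliography}

\end{document}
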